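\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HInd}{\operatorname{H-Ind}}

\begin{document}
\title[Invariance of the homological index]{A direct proof of the invariance of the homological index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56; 47A55, 47B10}
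\keywords{Index theory, non-Fredholm operators, perturbations}

\begin{abstract}
A. Carey and J. Kaad showed in \cite{CaKa} that the homological index
$\Tr\big((1+\cD^-\cD^+)^{-n}-(1+\cD^+\cD^-)^{-n}\big)$ of a closed operator $\cD^+$ with adjoint $\cD^-$ is stable under a class of unbounded perturbations. Their argument passes through the bounded transform and a homotopy formula in cyclic theory. We give a short proof which uses only the resolvent identity, the H\"older inequality and the cyclicity of the trace. Three of the original hypotheses turn out to be unnecessary, among them the differentiability of the path of bounded transforms. We also give a direct proof of the homotopy invariance theorem for bounded operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Traces can serve as a replacement for the index when an operator is not Fredholm. This point of view was developed by R. W. Carey and J. Pincus \cite{CaPi} for bounded operators with trace class self-commutator. For unbounded operators it is due to Boll\'e, Gesztesy, Grosse, Schweiger and Simon \cite{BGGSS} and to Gesztesy and Simon \cite{GeSi}, who proved invariance results under relative trace class hypotheses.

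Dirac type operators in higher dimensions call for higher powers of the resolvent. This led A. Carey, Grosse and Kaad \cite{CaGrKa1} to the \emph{homological index}. Its invariance under perturbations is the main result of Carey and Kaad, \cite[Theorem 8.1]{CaKa}, and is the starting point for the adiabatic limit computation in \cite{CaGrKa2}.

The proof in \cite{CaKa} has three stages. A $2$-cycle in a relative cyclic bicomplex, together with a chain homotopy, yields an invariance theorem for paths of bounded operators. A subdivision of the path and an induction on the power of the resolvent show that the perturbed index exists. Finally, the bounded theorem is applied to the path of bounded transforms. This requires an integral formula for the derivative of that path and trace norm decay estimates for the integrand. The purpose of the present paper is to give a proof in which the first and third stages are replaced by a single commutator identity, and the second by a single expansion.

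\subsection{Outline of the approach}
Let $\cD_t=\cD+tB$ be a path of selfadjoint operators which anticommute with a grading $\gamma$. Put $G_t=(i+\cD_t)^{-1}$ and $R_t=(1+\cD_t^2)^{-1}$. The identity in question is
\begin{equation}\label{eq:key}
\gamma\,\frac{d(R_t^n)}{dt}=[G_t^*,\gamma C_t],
\qquad C_t=\sum_{j=1}^n R_t^{j-1}(G_t^*BG_t)R_t^{n-j}.
\end{equation}
Both entries of the commutator are bounded, and the H\"older inequality shows that both of their products are of trace class. So the commutator has trace zero, and the homological index is constant along the path.

The strategy of differentiating with respect to a coupling constant and cancelling under the trace is classical; compare \cite{BGGSS,GeSi}. Jaffe \cite{Ja} used it in a different setting to replace an invariance proof based on entire cyclic cohomology. The resolvent formulas of Lemma \ref{l:res}, and their use together with the H\"older inequality, come from \cite{CaKa}, where they are applied on short intervals. The operator $\Omega$ in Section \ref{s:bounded} is also taken from there. What we add is that these formulas can be used on the whole interval at once, and that \eqref{eq:key} then finishes the proof with no further estimate. No result of the papers just mentioned is assumed below.

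\subsection{The formalism for unbounded operators}\label{ss:formalism}
We fix $n\in\mathbb N$ and a Hilbert space $\cH$. Let $\cD^+$ and $B^+$ be closed densely defined operators on $\cH$, with adjoints $\cD^-$ and $B^-$. On $\cH\oplus\cH$ we have the selfadjoint operators
\[
\gamma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cD:=\begin{pmatrix}0&\cD^-\\ \cD^+&0\end{pmatrix},\qquad
B:=\begin{pmatrix}0&B^-\\ B^+&0\end{pmatrix}.
\]
The homological index of $\cD^+$ in degree $n$ is
\[
\HInd_n(\cD^+):=\Tr\big((1+\cD^-\cD^+)^{-n}-(1+\cD^+\cD^-)^{-n}\big).
\]
It is said to \emph{exist} when the operator under the trace is of trace class.

Suppose that $\Dom(\cD)\subseteq\Dom(B)$. Then $X_0:=B(i+\cD)^{-1}$ is bounded by the closed graph theorem. We put $R_0:=(1+\cD^2)^{-1}$. For $t\in[0,1]$ the operator $\cD^++tB^+$ is closable, because its adjoint extends $\cD^-+tB^-$. Let $\widetilde\cD_t$ be obtained from its closure in the same way as $\cD$ is obtained from $\cD^+$. Thus $\widetilde\cD_t$ is a selfadjoint extension of $\cD+tB$.

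Writing $\sL^p$ for the Schatten ideals, we can list the hypotheses of \cite[Theorem 8.1]{CaKa} as follows.
\begin{enumerate}
\item[(a)] $\Dom(\cD)\subseteq\Dom(B)$, and there is a dense subspace $\cE\subseteq\cH\oplus\cH$ on which $B(i+\widetilde\cD_t)^{-1}$ is defined and bounded for each $t\in[0,1]$.
\item[(b)] $R_0^jX_0R_0^k\in\sL^{n/(j+k)}$ for all integers $j,k\geq0$ with $1\leq j+k\leq n$.
\item[(c)] The bounds in (a) are uniform in $t$.
\item[(d)] The path $t\mapsto\widetilde\cD_t(1+\widetilde\cD_t^2)^{-1/2}$ is continuously differentiable in operator norm.
\item[(e)] $X_0R_0^{n-\varepsilon}\in\sL^1$ for some $\varepsilon\in(0,1/2)$.
\end{enumerate}

\subsection{The main results and outline of the paper}
Our main result, Theorem \ref{t:main}, obtains the conclusion of Carey and Kaad from (a) and (b) alone: \emph{the homological index of $\cD^++B^+$ exists in degree $n$ precisely when that of $\cD^+$ does, and the two are then equal.}

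Section \ref{s:prelim} records the facts about traces that we use. In Section \ref{s:bounded} we prove the homotopy invariance theorem for bounded operators from \cite[Subsection 5.2]{CaKa}, including its homological assertion. That Section is not needed for the main result. Section \ref{s:exist} treats the existence of the perturbed index and Section \ref{s:invar} its value. The Appendix shows that condition (a) makes $\cD+tB$ selfadjoint on $\Dom(\cD)$.

\section{Preliminaries on traces}\label{s:prelim}
We use two standard results, for which our reference is Simon's book \cite{Si}. By convention, $\sL^{n/0}=\sL^\infty$ is the algebra of all bounded operators with the operator norm.

The first is the H\"older inequality \cite[Theorem 2.8]{Si}: we have $\|uv\|_r\leq\|u\|_p\|v\|_q$ when $p,q,r\in[1,\infty]$ and $1/r=1/p+1/q$. In particular, the product of continuous paths in $\sL^p$ and $\sL^q$ is a continuous path in $\sL^r$.

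The second is the cyclicity of the trace \cite[Corollary 3.8]{Si}: if $u,v$ are bounded and $uv,vu\in\sL^1$, then $\Tr(uv)=\Tr(vu)$.\footnote{In all our applications $u$ is normal, and this case is elementary. Let $P_m$ be the spectral projection of $u$ for $\{|z|\geq1/m\}$. Then $P_mv$ is a bounded operator times $uv$, so it is of trace class, and hence $\Tr(P_muv)=\Tr(P_mvu)=\Tr(vuP_m)$. Now let $m\to\infty$; the strong limit $P$ of the $P_m$ satisfies $Pu=uP=u$.}

The \emph{supertrace} of a trace class operator $x$ on $\cH\oplus\cH$ is $\Str(x):=\Tr(\gamma x)$. For bounded $x$ and $y$, cyclicity with $u=\gamma x\gamma$ and $v=\gamma y$ reads
\begin{equation}\label{eq:cyc}
\Str(xy)=\Str(y\cdot\gamma x\gamma)\qquad\text{whenever}\quad xy,\ y\cdot\gamma x\gamma\in\sL^1.
\end{equation}
From now on a dot denotes the derivative with respect to $t$.

\begin{lemma}\label{l:int}
Let $F_t=\diag(F_t^+,F_t^-)$, $t\in[0,1]$, be continuously differentiable in operator norm, and suppose that $t\mapsto\dot F_t$ is a continuous path in $\sL^1$. Then
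\[
W:=(F_1^+-F_1^-)-(F_0^+-F_0^-)
\]
is of trace class, and $\Tr(W)=\int_0^1\Str(\dot F_t)\,dt$.
\end{lemma}
\begin{proof}
The Riemann sums for $F_1-F_0=\int_0^1\dot F_t\,dt$ converge in trace norm, and $W$ is the difference of the two diagonal entries of this operator.
\end{proof}

\section{Invariance of the bounded homological index}\label{s:bounded}
In this Section $t\mapsto T_t^+$, $t\in[0,1]$, is a path of bounded operators on $\cH$ which is continuously differentiable in operator norm. We put $T_t^-:=(T_t^+)^*$ and
\[
T_t:=\begin{pmatrix}0&T_t^-\\T_t^+&0\end{pmatrix},\qquad
S_t=\diag(S_t^+,S_t^-):=1-T_t^2,\qquad A_t:=\frac{d(S_t^n)}{dt}.
\]
The \emph{bounded homological index} of $T_t^+$ is $\Tr\big((S_t^+)^n-(S_t^-)^n\big)$, provided that this difference is of trace class.

\begin{lemma}\label{l:bounded}
If $A_t$ and $\dot T_tS_t^n$ are of trace class, then $\Str(A_t)=0$.
\end{lemma}
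\begin{proof}
We suppress $t$ and write $A=AS^n+A(1-S^n)$. Since $\dot S=-(T\dot T+\dot TT)$ and $T$ commutes with $S$,
\[
AS^n=-(TM+MT),\qquad M:=\sum_{j=1}^nS^{j-1}\dot TS^{2n-j}\in\sL^1.
\]
As $\gamma T\gamma=-T$, it follows from \eqref{eq:cyc} that $\Str(AS^n)=0$.

Next, put $\Omega:=T(1+S+\dots+S^{n-1})$, so that $1-S^n=T\Omega=\Omega T$. By \eqref{eq:cyc} we have $\Str(TA\Omega)=-\Str(AT\Omega)$. Differentiating $S^nT=TS^n$ gives $AT-TA=\dot TS^n-S^n\dot T$. Therefore
\[
2\Str\big(A(1-S^n)\big)=\Str\big((AT-TA)\Omega\big)
=\Str\big(\dot T\Omega\cdot S^n-S^n\cdot\dot T\Omega\big).
\]
Both products on the right are of trace class, because $\dot TS^n$ and its adjoint $S^n\dot T$ are. Since $S^n$ commutes with $\gamma$, the right hand side vanishes by \eqref{eq:cyc}.
\end{proof}

To state the homological form of invariance we recall the group $H_0^\lambda(K)$ of \cite{CaKa}. Consider the span of the tensors $x\otimes y$ of bounded operators on $\cH$ with $xy,yx\in\sL^1$. The norm of an element is the infimum of
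\[
\sum_j\big(\|x_jy_j\|_1+\|y_jx_j\|_1+\|x_j\|\,\|y_j\|\big)
\]
over its representations $\sum_jx_j\otimes y_j$, and $K_1$ is the completion. The boundary $b(x\otimes y):=xy-yx$ extends continuously to $K_1$, and $H_0^\lambda(K)=\sL^1(\cH)/b(K_1)$.

\begin{thm}\label{t:bounded}
Suppose that $t\mapsto A_t$ is a continuous path in $\sL^1$ and that $\dot T_tS_t^n\in\sL^1$ for each $t\in[0,1]$. Then
\[
W:=\big((S_1^+)^n-(S_1^-)^n\big)-\big((S_0^+)^n-(S_0^-)^n\big)
\]
is of trace class, has trace zero, and represents zero in $H_0^\lambda(K)$. In particular, if one of $T_0^+$ and $T_1^+$ has a bounded homological index in degree $n$, then so does the other, and the indices agree.
\end{thm}
\begin{proof}
Lemmas \ref{l:int} and \ref{l:bounded} give $W\in\sL^1$ and $\Tr(W)=0$. Any such operator is a boundary. Indeed, let $W=\sum_ks_k|e_k\rangle\langle f_k|$ be a singular value expansion, and fix a unit vector $e\in\cH$. The $k$th term of
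\[
z:=\sum_ks_k\,|e_k\rangle\langle e|\otimes|e\rangle\langle f_k|
\]
has norm at most $3s_k$. So $z\in K_1$, and $b(z)=W-\Tr(W)\,|e\rangle\langle e|=W$.
\end{proof}

In \cite{CaKa} it is assumed in addition that the index exists for every $t$ and that $t\mapsto\dot T_tS_t^n$ is continuous in trace norm.

\section{Existence of the perturbed homological index}\label{s:exist}
We return to the unbounded operators $\cD$ and $B$ of Subsection \ref{ss:formalism}.

\begin{assu}\label{a:main}
We require that:
\begin{enumerate}
\item $\Dom(\cD)\subseteq\Dom(B)$, and $\cD_t:=\cD+tB$ is selfadjoint on $\Dom(\cD)$ for each $t\in[0,1]$.
\item $R_0^jX_0R_0^k\in\sL^{n/(j+k)}$ for all integers $j,k\geq0$ with $1\leq j+k\leq n$.
\end{enumerate}
\end{assu}

\emph{We work under this Assumption in the present Section and the next.}
\medskip

Condition (2) is (b), and condition (1) follows from (a) by Lemma \ref{l:dom}. By (1), the operator $\cD^++tB^+$ is closed with adjoint $\cD^-+tB^-$. We introduce the bounded operators
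\[
G_t:=(i+\cD_t)^{-1},\qquad X_t:=BG_t,\qquad R_t:=(1+\cD_t^2)^{-1}=G_t^*G_t=G_tG_t^*.
\]
Then $R_t=\diag(R_t^+,R_t^-)$, and the homological index of $\cD^++tB^+$, when it exists, is the trace of $(R_t^+)^n-(R_t^-)^n$.

The bounded operator $1+tX_0=(i+\cD_t)G_0$ is a composition of bijections. It therefore has a bounded inverse $Y_t$ for every $t\in[0,1]$, and $t\mapsto Y_t$ is smooth in operator norm.

\begin{lemma}\label{l:res}
For all $t\in[0,1]$ we have
\begin{equation}\label{eq:res}
X_t=X_0-tX_0Y_tX_0,\qquad R_t=(1-tX_t^*)R_0(1-tX_t).
\end{equation}
Moreover, $t\mapsto R_t^n$ is smooth in operator norm, with
\begin{equation}\label{eq:der}
\frac{d(R_t^n)}{dt}=-(Q_t+Q_t^*),\qquad Q_t:=\sum_{j=1}^nR_t^jX_tR_t^{n-j}.
\end{equation}
\end{lemma}
\begin{proof}
From $G_t(1+tX_0)=G_0$ we get $G_t=G_0Y_t$. Hence $X_t=X_0Y_t$ and $R_t=Y_t^*R_0Y_t$. Inserting $Y_t=1-tY_tX_0=1-tX_t$ gives \eqref{eq:res}. Since $\dot Y_t=-Y_tX_0Y_t=-Y_tX_t$, we have $\dot R_t=-(R_tX_t+X_t^*R_t)$, and the Leibniz rule gives \eqref{eq:der}.
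\end{proof}

The next Lemma contains the only estimate in the proof.

\begin{lemma}\label{l:holder}
The map $t\mapsto Q_t$ is a continuous path in $\sL^1$.
\end{lemma}
\begin{proof}
Let $j,k\geq0$ with $j+k\leq n$. By \eqref{eq:res},
\[
R_0^jX_tR_0^k=R_0^jX_0R_0^k-t\,(R_0^jX_0)\,Y_t\,(X_0R_0^k).
\]
Condition (2) and the H\"older inequality show that this is a continuous path in $\sL^{n/(j+k)}$. Taking adjoints, we see that the same holds with $X_t^*$ in place of $X_t$.

Now substitute $R_t=(1-tX_t^*)R_0(1-tX_t)$ in the definition of $Q_t$ and multiply out. Up to signs and powers of $t$, each of the finitely many terms is a product of exactly $n$ factors $R_0$ and at least one factor $X_t$ or $X_t^*$. It can thus be bracketed as
\[
(R_0^{k_0}Z_1R_0^{k_1})(Z_2R_0^{k_2})\cdots(Z_mR_0^{k_m}),
\]
where $m\geq1$, $Z_l\in\{X_t,X_t^*\}$, $k_l\geq0$ and $k_0+\dots+k_m=n$. The brackets are continuous paths in $\sL^{n/(k_0+k_1)},\sL^{n/k_2},\dots,\sL^{n/k_m}$ respectively. The reciprocals of these exponents add up to $1$, so the product is a continuous path in $\sL^1$.
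\end{proof}

\begin{prop}\label{p:exist}
The homological index of $\cD^++B^+$ exists in degree $n$ precisely when that of $\cD^+$ does, and then
\[
\HInd_n(\cD^++B^+)-\HInd_n(\cD^+)=-\int_0^1\Str(Q_t+Q_t^*)\,dt.
\]
\end{prop}
\begin{proof}
By \eqref{eq:der} and Lemma \ref{l:holder}, Lemma \ref{l:int} applies to $F_t=R_t^n$.
\end{proof}

\section{Invariance of the unbounded homological index}\label{s:invar}
It remains to see that the integrand in Proposition \ref{p:exist} vanishes. This is the cancellation expressed by \eqref{eq:key}.

\begin{lemma}\label{l:cancel}
We have $\Str(Q_t+Q_t^*)=0$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Since $B$ is symmetric, the bounded operator $G_t^*X_t=G_t^*BG_t$ is selfadjoint. Hence so is
\[
C_t:=\sum_{j=1}^nR_t^{j-1}(G_t^*X_t)R_t^{n-j}.
\]
As $G_t$ commutes with $R_t$ and $G_tG_t^*=R_t$, we have $Q_t=G_tC_t$, and therefore $Q_t^*=C_tG_t^*$. Both are of trace class by Lemma \ref{l:holder}. Finally $\gamma G_t\gamma=(i-\cD_t)^{-1}=-G_t^*$, so \eqref{eq:cyc} gives
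\[
\Str(Q_t)=\Str(G_tC_t)=-\Str(C_tG_t^*)=-\Str(Q_t^*).\qedhere
\]
\end{proof}

\begin{thm}\label{t:main}
Let $\cD^+$ and $B^+$ be closed densely defined operators on $\cH$ which satisfy Assumption \ref{a:main} for some $n\in\mathbb N$. This is the case, in particular, under conditions \textup{(a)} and \textup{(b)} of Subsection \ref{ss:formalism}. If one of $\cD^+$ and $\cD^++B^+$ has a homological index in degree $n$, then so does the other, and
\[
\HInd_n(\cD^++B^+)=\HInd_n(\cD^+).
\]
\end{thm}
\begin{proof}
Combine Proposition \ref{p:exist} with Lemma \ref{l:cancel}. That (a) and (b) imply Assumption \ref{a:main} is shown in Lemma \ref{l:dom} below.
\end{proof}

\section{Appendix: Domains of the perturbed operators}
Here we use the notation of Subsection \ref{ss:formalism} and do not impose Assumption \ref{a:main}. The following fact is obtained in \cite[Appendix II]{CaKa} from resolvent identities. It also follows from the maximality of selfadjoint operators.

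\begin{lemma}\label{l:dom}
If condition \textup{(a)} holds, then $\cD+tB$ is selfadjoint on $\Dom(\cD)$ for each $t\in[0,1]$.
\end{lemma}
\begin{proof}
Let $\eta\in\Dom(\widetilde\cD_t)$, and choose $\xi_m\in\cE$ converging to $(i+\widetilde\cD_t)\eta$. The vectors $\eta_m:=(i+\widetilde\cD_t)^{-1}\xi_m$ converge to $\eta$. By (a) they lie in $\Dom(B)$ and $B\eta_m$ converges. Since $B$ is closed, $\eta\in\Dom(B)$.

Thus $\widetilde\cD_t-tB$ is a symmetric operator with domain $\Dom(\widetilde\cD_t)$, and it extends $\cD$. A selfadjoint operator has no proper symmetric extension. Hence $\Dom(\widetilde\cD_t)=\Dom(\cD)$, that is, $\cD+tB=\widetilde\cD_t$.
\end{proof}

\end{document}
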